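\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\G}{\mathcal G}
\newcommand{\Hh}{{\rm H}}
\newcommand{\Hl}{{\rm H}^1_{\rm loc}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
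\DeclareMathOperator{\Mat}{Mat}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Local-global divisibility on commutative algebraic groups\\
and torsion on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the local-global divisibility problem for commutative algebraic groups contains the
torsion conjecture for abelian varieties. More precisely, the local-global divisibility by powers
of $p$ holds for all $p$ larger than a function of the dimension and of the degree if and only if
this is so for abelian varieties and the torsion primes of abelian varieties are uniformly
bounded. For successive extensions of one-dimensional groups we obtain an exact answer, independent
of the dimension: if $[k(\zeta_p):k]>3$, the principle holds for all such groups over $k$ if and
only if no elliptic curve over $k$ has a rational point of order $p$. Over $\Q$ it holds exactly
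for $p\geq 11$. Finally, we prove that Coleman's conjecture implies a uniform answer for all
connected commutative algebraic groups.
\end{abstract}

\medskip
\textbf{Mathematics Subject Classification (2020)}: 11G10, 11G05, 11R34, 14L10.

\section{Introduction}

Throughout the paper $\G$ is a connected commutative algebraic group over a number field $k$, and
$k_v$ is the completion of $k$ at a place $v$. We write $T$ for the maximal torus of $\G$ and $A$
for its maximal abelian quotient. We say that $P\in\G(k)$ is \emph{locally divisible} by a positive
integer $q$ if $P\in q\,\G(k_v)$ for almost all $v$.

\begin{problem}[Dvornicich and Zannier, \cite{DZ1}]\label{prob}
Does every point of $\G(k)$ that is locally divisible by $q$ belong to $q\,\G(k)$?
\end{problem}

When it does, we say that the \emph{local-global divisibility} by $q$ holds for $\G(k)$. The
problem reduces to prime powers $q=p^n$, and for $\Gm$ it is settled by the Grunwald--Wang theorem.
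Much of the literature looks for a bound on the exceptional primes $p$ that does not depend on the
individual group. The most general statement of this kind is the following.

\begin{itemize}
\item[(LG)] For all $g,d$ there is a constant $C(g,d)$ such that the local-global divisibility by
$p^n$ holds for $\G(k)$ whenever $\dim\G\leq g$, $[k:\Q]\leq d$, $p>C(g,d)$ and $n\geq1$.
\end{itemize}

For tori, after work of Dvornicich and Zannier \cite{DZ1} and Illengo \cite{Ill} on the case $n=1$,
Alessandr\`i, Chiriv\`i and Paladino \cite{ACP} found the optimal condition $p>g+1$. For elliptic
curves, Paladino, Ranieri and Viada \cite{PRV1,PRV2} showed that a counterexample for a large prime
$p$ requires a rational point of order $p$. Their work and the Merel--Oesterl\'e bound give the
condition $p>(1+3^{d/2})^2$ (see \cite{DP}); over $\Q$ the exceptional primes are $2$ and $3$
\cite{PRV2,Cr2}. For principally polarized abelian surfaces, Gillibert and Ranieri \cite{GR} showed
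that, if $p$ is large and $k\cap\Q(\zeta_p)=\Q$, a counterexample yields a point of order $p$ on an
isogenous surface over an extension of degree at most $24$. In these last two cases, then, the
uniform answer is deduced from a case of the torsion conjecture for primes:

\begin{itemize}
\item[(Tor)] For all $g,d$ there is a constant $B(g,d)$ such that no abelian variety of dimension
at most $g$ over a number field of degree at most $d$ has a rational point of prime order
$p>B(g,d)$.
\end{itemize}

For $g=1$ this is Merel's theorem \cite{Mer}. The same cohomological methods apply to the question
of Cassels, whether the Tate--Shafarevich group of an abelian variety $A$ lies in $p^n\Hh^1(k,A)$
for every $n$ (see \cite{CS,Cr1}). We refer to \cite{DP} for a survey.

\bigskip
In this paper we consider groups in which tori and abelian varieties occur together. We find that
for such groups rational torsion is not only an obstacle to the known proofs: it always produces
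counterexamples.

Call $\G$ \emph{elementary} if it has a chain of connected $k$--subgroups
$0=\G_0\subset\dots\subset\G_m=\G$ with one-dimensional quotients. Examples are the abelian
varieties isogenous over $k$ to a product of elliptic curves, and their extensions by split tori
and vector groups. The problem for these groups does not reduce to the one-dimensional case, since
the principle is not preserved by extensions, as part (b) below shows. In Section \ref{sec:1} we
prove the following.

\begin{theorem}\label{thm:1}
Let $k$ be a number field and let $p$ be a prime.
\begin{itemize}
\item[(a)] Suppose that $[k(\zeta_p):k]>3$ and that no elliptic curve over $k$ has a $k$--rational
point of order $p$. Then the local-global divisibility by every power of $p$ holds for every
elementary group over $k$, of any dimension.
\item[(b)] If some elliptic curve over $k$ has a $k$--rational point of order $p$, then the
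local-global divisibility by $p$ fails for an elementary group over $k$ of dimension $16$.
\end{itemize}
In particular, the conclusion of {\rm(a)} holds for $p>(1+3^{[k:\Q]/2})^2$, and for $k=\Q$ it holds
if and only if $p\geq 11$.
\end{theorem}

Under the hypotheses of (a) we also answer Cassels' question affirmatively for all abelian
varieties isogenous over $k$ to a product of elliptic curves (Remark \ref{rem:cassels}).

For arbitrary groups, we show in Section \ref{sec:2} that torsion is precisely what separates the
problem for $\G$ from the problem for $A$. Let $k_T$ be the splitting field of $T$.

\begin{theorem}\label{thm:2}
Let $g\geq1$ be an integer.
\begin{itemize}
\item[(a)] There is a constant $c_0(g)$ with the following property. Suppose that an abelian
variety of dimension $g$ over a number field of degree $d$ has a rational point of order $N$. Then
there are a semiabelian variety $\G$ over $\Q$ of dimension at most $c_0(g)d$ and a point of
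$\G(\Q)$ that is locally divisible by $N$ and has order $N$ in $\G(\Q)/N\G(\Q)$.
\item[(b)] Let $\G$ have dimension $g$ over $k$ and let $p>2g+2$. Suppose that no abelian variety
isogenous to $A$ over $k_T$ has a $k_T$--rational point of order $p$. If $P\in\G(k)$ is locally
divisible by $p^n$ and its image in $A(k)$ lies in $p^nA(k)$, then $P\in p^n\G(k)$.
\end{itemize}
\end{theorem}

Our last theorem, proved in Section \ref{sec:3}, also covers the counterexamples coming from $A$.
It needs no hypothesis on polarizations, endomorphisms or the base field. Determinants are taken
over $\F_p$.

\begin{theorem}\label{thm:3}
For every $g$ there is a constant $c(g)$ with the following property. If $\dim\G\leq g$, $p>c(g)$
and the local-global divisibility by some power of $p$ fails for $\G(k)$, then over an extension of
$k$ of degree at most $c(g)$ the Galois module $A[p]\oplus\mu_p$ has a composition factor with
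trivial determinant.
\end{theorem}

To state the consequences, recall the uniform isogeny conjecture:

\begin{itemize}
\item[(Iso)] For all $g,d$ there is a constant $\kappa(g,d)$ such that two $k$--isogenous abelian
varieties of dimension at most $g$ over a number field $k$ of degree at most $d$ are related by a
$k$--isogeny of degree at most $\kappa(g,d)$.
\end{itemize}

R\'emond \cite{Rem} proved that Coleman's conjecture on endomorphism rings implies (Iso), and that
(Iso) implies the torsion conjecture. We place Problem \ref{prob} between the last two.

\begin{corollary}\label{cor}
\begin{itemize}
\item[(a)] {\rm(LG)} holds if and only if {\rm(Tor)} holds and {\rm(LG)} holds for abelian
varieties. Already the case of semiabelian varieties over $\Q$ implies {\rm(Tor)}.
\item[(b)] {\rm(Iso)} implies {\rm(LG)}. Hence so does Coleman's conjecture.
\end{itemize}
\end{corollary}

We stress that we do not prove (LG) itself; by the corollary, doing so would prove (Tor) in every
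dimension. The three theorems are unconditional. A proof of Vojta's conjecture has recently been
announced, so far without details (see \cite[\S1.4]{Tur}), and we make no use of it.

\section{Preliminary Results}\label{sec:prelim}

Let $G_k$ be the absolute Galois group of $k$. By Chevalley's theorem, $\G$ is an extension of $A$
by the product of $T$ and a vector group. Connected commutative groups are divisible over $\bar k$,
so taking $q$--torsion is exact on them. In particular
\begin{equation}\label{eq:tors}
0\longrightarrow T[q]\longrightarrow\G[q]\longrightarrow A[q]\longrightarrow0
\end{equation}
is an exact sequence of $G_k$--modules, each of which is free over $\Z/q\Z$.

\begin{definition}[Dvornicich and Zannier, \cite{DZ1}]
For a finite group $\Gamma$ and a $\Gamma$--module $M$, the group $\Hl(\Gamma,M)$ consists of the
classes in $\Hh^1(\Gamma,M)$ that vanish on every cyclic subgroup of $\Gamma$. For a finite
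$G_k$--module $M$, the group $\Hl(k,M)$ consists of the classes in $\Hh^1(k,M)$ that vanish in
$\Hh^1(k_v,M)$ for almost all $v$.
\end{definition}

If $G_k$ acts on $M$ through a finite quotient $\Gamma$, then inflation and the \v Cebotarev
theorem identify $\Hl(\Gamma,M)$ with $\Hl(k,M)$ (see \cite[\S4]{DP}). For instance
$\Hl(k,\mu_{p^n})=0$ for odd $p$, because $\Gamma$ can be taken cyclic. If $M$ is a $p$--group and
$p\nmid[k':k]$, then restriction embeds $\Hl(k,M)$ in $\Hl(k',M)$. The Kummer map embeds
$\G(k)/q\,\G(k)$ in $\Hh^1(k,\G[q])$ and sends locally divisible points into $\Hl(k,\G[q])$. This
gives the basic criterion.

\begin{proposition}[{\cite[Proposition 2.1]{DZ1}}]\label{prop:DZ}
If $\Hl(k,\G[q])=0$, then the local-global divisibility by $q$ holds for $\G(k)$.
\end{proposition}

The next lemma is due to Gillibert and Ranieri when $S$ is cyclic \cite[\S2.1]{GR}. Their argument
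extends to abelian $S$, and we include it. The extension is what will free Theorem \ref{thm:1} from
the dimension.

\begin{lemma}\label{lem:vanish}
Let $\Gamma$ be a finite group, $\Pi$ a $p$--Sylow subgroup and $M$ a $\Gamma$--module of
$p$--power order. Suppose that $\Pi$ is normalized by an abelian subgroup $S$ of exponent dividing
$p-1$ such that $M^S=0$. Then $\Hl(\Gamma,M)=0$.
\end{lemma}

\begin{proof}
Write $\Phi$ for the Frattini subgroup. Every $\F_p[S]$--module is a direct sum of stable lines.
Let $L$ be a stable line in $\Pi/\Phi(\Pi)$, and let $C$ be minimal among the $S$--stable subgroups
of $\Pi$ with image $L$. Some stable line of $C/\Phi(C)$ maps onto $L$, and by minimality its
inverse image is $C$. So $C$ is cyclic. By Burnside's basis theorem, $\Pi$ is therefore generated
by cyclic subgroups $C$ normalized by $S$.

Represent a class of $\Hl(\Gamma,M)$ by a cocycle $Z$. As $p\nmid|S|$, we may assume that $Z$
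vanishes on $S$. For each $C$ as above, the class vanishes on $C$, which is the $p$--Sylow subgroup
of $CS$, hence it vanishes on $CS$. Thus there is $w\in M$ with $Z_\sigma=(\sigma-1)w$ for all
$\sigma\in CS$. Then $w\in M^S=0$. So $Z$ vanishes on each $C$, hence on $\Pi$, and its class is
trivial.
\end{proof}

The Frattini argument gives the following well known fact.

\begin{lemma}\label{lem:frattini}
Let $f:\Gamma\to\Gamma'$ be a surjection of finite groups and let $R$ be a Sylow subgroup of
$\Gamma$. Then $f$ maps the normalizer of $R$ onto the normalizer of the Sylow subgroup $f(R)$.
\end{lemma}

Finally, we recall three results on finite linear groups, one for each of our theorems.

\begin{theorem}[Dickson, see {\cite[\S\S2.4--2.6]{Se1}}]\label{thm:dickson}
Let $p\geq5$ and let $\Delta$ be a subgroup of $\GL_2(\F_p)$. If $p$ divides $|\Delta|$, then
$\Delta$ is reducible or contains $\SL_2(\F_p)$. Otherwise the image of $\Delta$ in $\PGL_2(\F_p)$
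is cyclic, dihedral, or isomorphic to $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$; in the
first two cases $\Delta$ lies in the normalizer of a Cartan subgroup.
\end{theorem}

\begin{theorem}[Guralnick {\cite[Theorem A]{Gur}}]\label{thm:gur}
Let $\Delta$ be a finite group without non-trivial normal $p$--subgroups. Every faithful
$\F_p[\Delta]$--module of dimension at most $p-2$ is semisimple.
\end{theorem}

\begin{theorem}[Larsen and Pink {\cite[Theorem 0.2]{LP}}]\label{thm:LP}
For every $h$ there is a constant $J(h)$ with the following property. Each subgroup $\Delta$ of
$\GL_h(\F_p)$ has normal subgroups $\Delta_3\subseteq\Delta_2\subseteq\Delta_1$ such that
$[\Delta:\Delta_1]\leq J(h)$, the group $\Delta_1/\Delta_2$ is a direct product of non-abelian
simple groups, $\Delta_2/\Delta_3$ is abelian of order prime to $p$, and $\Delta_3$ is a
$p$--group.
\end{theorem}

\section{Proof of Theorem \ref{thm:1}}\label{sec:1}

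We begin with the counterexample. We construct it for an arbitrary abelian variety $A$ of dimension
$g$ over $k$, since we shall need it again in Section \ref{sec:2}. Fix an integer $N\geq2$ and a
finite $k$--morphism $\pi:A^\vee\to\PP^g$, of degree $\delta$, where $A^\vee$ is the dual of $A$.
Put $k_N=k(A[N],A^\vee[N])$; this field contains $\mu_N$. As in \cite[Theorem 3]{DZ2}, we obtain
suitable points from Hilbert's irreducibility theorem. What matters here is that their degree does
not depend on $N$.

\begin{lemma}\label{lem:hilbert}
There are $Q_1,Q_2\in A^\vee(\bar k)$, each of degree $\delta$ over $k$, such that $K=k(Q_1,Q_2)$
has degree $\delta^2$ over $k$ and the following holds. If $NR_i=Q_i$, then
\[
G_{Kk_N}\longrightarrow A^\vee[N]^2,\qquad \sigma\longmapsto(\sigma R_1-R_1,\ \sigma R_2-R_2)
\]
is surjective.
\end{lemma}

\begin{proof}
The morphism $(\pi\times\pi)\circ[N]:(A^\vee)^2\to\PP^g\times\PP^g$ is finite, with geometrically
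irreducible source. By Hilbert's theorem \cite[Chapter 3]{Se2} there is a $k$--rational point
outside the branch locus whose fibre is irreducible over $k_N$. Take $(R_1,R_2)$ in this fibre and
put $Q_i=NR_i$. The group $G_{k_N}$ acts transitively on the fibre. Hence $(Q_1,Q_2)$ has
$\delta^2$ conjugates, and its stabilizer acts transitively on $(R_1,R_2)+A^\vee[N]^2$.
\end{proof}

By the Barsotti--Weil formula, a point $Q\in A^\vee(K)$ defines an extension $\G_Q$ of $A$ by
$\Gm$. Let $L$ be a field containing $K$ and let $a\in A(L)[N]$. By Hilbert's Theorem 90, $a$ lifts
to $\tilde a\in\G_Q(L)$. We denote by $[Q,a]$ the class of $N\tilde a$ in
$L^\times/L^{\times N}=\Hh^1(L,\mu_N)$, a group that we write additively. This symbol is additive in
both variables. It is represented by the cocycle
\begin{equation}\label{eq:weil}
\sigma\longmapsto e_N(a,\sigma R-R),\qquad NR=Q,
\end{equation}
where $e_N$ is the Weil pairing, with the appropriate sign convention.

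We define our group by a matrix of points with linearly dependent entries. Jossen and Perucca
\cite{JP} used such a matrix for a different local-global question, the detection of linear
dependence.

\begin{proposition}\label{prop:counter}
Suppose that $A(k)$ contains a point $a$ of order $N$, and let $K$ be as in Lemma
\ref{lem:hilbert}. There are an extension $\G$ of $A^2$ by $\Gm^2$ over $K$ and a point
$P\in\Gm^2(K)$ that is locally divisible by $N$ in $\G$ and has order $N$ in $\G(K)/N\G(K)$.
\end{proposition}

\begin{proof}
Choose $C=(c_{ij})\in\Mat_2(\Z)$ whose characteristic polynomial is irreducible modulo every prime
$\ell\mid N$. For such $\ell$, the matrix $\alpha_1{\rm Id}+\alpha_2C$ is invertible modulo $\ell$
unless $\ell$ divides both $\alpha_1$ and $\alpha_2$. Let $\G$ be the extension of $A^2$ by $\Gm^2$
with class
\[
Q_1\cdot{\rm Id}+Q_2\cdot C\in\Mat_2\bigl(A^\vee(K)\bigr).
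\]
For $L\supseteq K$ the sequence $0\to(L^\times)^2\to\G(L)\to A(L)^2\to0$ is exact. By the snake
lemma, a point of $(L^\times)^2$ lies in $N\G(L)$ if and only if its class lies in the image of
\[
\partial_L:A(L)[N]^2\longrightarrow(L^\times/L^{\times N})^2,\qquad
\partial_L(a_1,a_2)=\Bigl([Q_1,a_i]+[Q_2,\,c_{i1}a_1+c_{i2}a_2]\Bigr)_{i=1,2}.
\]
Put $x_i=[Q_i,a]\in K^\times/K^{\times N}$, and let $P\in(K^\times)^2$ have class $(x_1,0)$.

For almost all $v$, the images of $x_1$ and $x_2$ in $K_v^\times/K_v^{\times N}$ are represented by
units, and the classes of the units form a cyclic group. Let $w$ generate the subgroup spanned by
these two images, and let $m\mid N$ be its order. Then $x_i=\alpha_iw$ with
$\gcd(\alpha_1,\alpha_2,m)=1$. For $b_1,b_2\in\Z$ we have
\[
\partial_{K_v}(b_1a,b_2a)=(\alpha_1{\rm Id}+\alpha_2C)\binom{b_1}{b_2}\,w .
\]
The matrix is invertible modulo $m$, so the image of $\partial_{K_v}$ contains
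$\langle w\rangle^2$, and in particular $(x_1,0)$. Thus $P$ is locally divisible by $N$.

Now suppose that $rP\in N\G(K)$, so that $(rx_1,0)=\partial_K(a_1,a_2)$ for some
$a_1,a_2\in A(K)[N]$. Restrict this equality to $G_{Kk_N}$, where the cocycles \eqref{eq:weil} are
homomorphisms and coboundaries vanish. By Lemma \ref{lem:hilbert}, for all $u_1,u_2\in A^\vee[N]$
we get
\[
e_N(a_1-ra,u_1)\,e_N(c_{11}a_1+c_{12}a_2,u_2)=1,\qquad
e_N(a_2,u_1)\,e_N(c_{21}a_1+c_{22}a_2,u_2)=1 .
\]
The pairing is perfect, so $a_1=ra$ and $C$ kills $(a_1,a_2)$. As $C$ is invertible modulo $N$, we
obtain $ra=0$, that is, $N\mid r$.
\end{proof}

If $k_0$ is a subfield of $K$, the Weil restriction $\G'=R_{K/k_0}\G$ satisfies
\begin{equation}\label{eq:res}
\G'(k_0)=\G(K),\qquad \G'(k_{0,v})=\prod_{w\mid v}\G(K_w).
\end{equation}
Hence $P$, seen as a point of $\G'(k_0)$, keeps both properties.

We turn to the vanishing result needed for part (a).

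\begin{proposition}\label{prop:elem}
Let $\G$ be an elementary group over $k$ and suppose that $[k(\zeta_p):k]>3$. Assume that, for each
elliptic curve $E$ among the quotients $\G_i/\G_{i-1}$, no composition factor of $E[p]$ is a
character of order at most $2$. Then $\Hl(k,\G[p^n])=0$ for all $n\geq1$.
\end{proposition}

\begin{proof}
Note that $p\geq5$. Put $M=\G[p^n]$ and $\Gamma=\Gal(k(M,\zeta_p)/k)$. The cyclotomic character
$\omega:\Gamma\to\F_p^\times$ has order greater than $3$. The module $M$ has a filtration whose
graded pieces are either modules $E[p]$, with $E$ as in the statement, or characters
$\omega\varepsilon$ with $\varepsilon^2=1$, coming from one-dimensional tori. We shall construct a
subgroup $S$ to which Lemma \ref{lem:vanish} applies.

Let $\Pi$ be a $p$--Sylow subgroup of $\Gamma$ and let $H_0$ be its normalizer. By the
Schur--Zassenhaus theorem, $\Pi$ has a complement $H$ in $H_0$. Let $H_1$ be the normalizer in $H$
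of a $3$--Sylow subgroup of $H$. By Lemma \ref{lem:frattini},
\begin{equation}\label{eq:chars}
\text{a character of $\Gamma$ or of $H_0$ with values in $\F_p^\times$ has the same image on $H_1$.}
\end{equation}

Let $\rho:\Gamma\to\GL_2(\F_p)$ be the action on one of the pieces $E[p]$. We claim that
$\rho(H_1)$ lies in the normalizer of a Cartan subgroup $D$. If $p$ divides $|\rho(\Gamma)|$, then
$\rho(H_0)$ lies in a Borel subgroup, and $\rho(H)$, having order prime to $p$, is diagonalizable.
Otherwise $\rho(H)=\rho(\Gamma)$, and by Lemma \ref{lem:frattini} the projective image of $H_1$ is
the normalizer of a $3$--Sylow subgroup in the projective image of $\Gamma$. The possibilities
allowed by Theorem \ref{thm:dickson} are as follows, where dihedral groups have order at least $4$.
\begin{equation}\label{eq:table}
\begin{array}{l|ccccc}
\text{projective image of }\Gamma&\text{cyclic}&\text{dihedral}&\mathfrak A_4&\mathfrak S_4&\mathfrak A_5\\
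\hline
\text{projective image of }H_1&\text{the same}&\text{the same}&\Z/3\Z&\mathfrak S_3&\mathfrak S_3
\end{array}
\end{equation}
The second row is always cyclic or dihedral, and the claim follows.

Let $H_2$ be the subgroup generated by the squares of the elements of $H_1$. Then
$\rho(H_2)\subseteq D$. If $D\simeq\F_{p^2}^\times$ is non-split, $\rho(H_2)$ even lies in the
subgroup of squares of $D$: an element of the normalizer outside $D$ has scalar square, and scalars
are squares in $\F_{p^2}^\times$. Since $p\nmid|H|$, the group $H$ acts faithfully on the direct
sum of $\mu_p$ and the graded pieces of $M$. It follows that $H_2$ is abelian and that
\[
S=\{\sigma^{(p+1)/2}:\sigma\in H_2\}
\]
is an abelian normal subgroup of $H_1$, of exponent dividing $p-1$. For every character
$\lambda:H_1\to\F_p^\times$ we have
\begin{equation}\label{eq:square}
\lambda(S)=\lambda(H_1)^{p+1}=\lambda(H_1)^2 .
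\end{equation}

It remains to see that $S$ fixes no non-zero vector in any graded piece. By \eqref{eq:chars} and
\eqref{eq:square}, the characters $\omega\varepsilon$, and $\omega$ itself, are non-trivial on $S$.
Suppose that $E[p]^S\neq0$. As $\det\rho=\omega$, this subspace is a line. The group $H_1$
preserves it and acts on it by a character $\lambda$, with $\lambda^2=1$ by \eqref{eq:square}.
Therefore
\[
\rho|_{H_1}\simeq\lambda\oplus\omega\lambda ,
\]
and the projective image of $H_1$ is cyclic of order greater than $3$. We distinguish three cases.
\begin{itemize}
\item The representation $\rho$ is reducible. One of its two characters restricts to $\lambda$, so
by \eqref{eq:chars} it has order at most $2$. This is excluded by hypothesis.
\item The group $\rho(\Gamma)$ contains $\SL_2(\F_p)$. By Lemma \ref{lem:frattini}, $\rho(H_0)$
contains a Borel subgroup of $\SL_2(\F_p)$, so both diagonal characters of $H_0$ map onto
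$\F_p^\times$. By \eqref{eq:chars} the same is true of $\lambda$, which is impossible for $p\geq5$.
\item The representation $\rho$ is irreducible and $p\nmid|\rho(\Gamma)|$. Only the first column of
\eqref{eq:table} is possible. Then $\rho(\Gamma)$ is abelian, so $\rho(H_1)=\rho(\Gamma)$ by Lemma
\ref{lem:frattini}, and $H_1$ preserves no line.
\end{itemize}
Each case gives a contradiction. Thus $M^S=0$, and Lemma \ref{lem:vanish} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
(a) Let $E$ be an elliptic curve over $k$. Suppose that a character $\lambda$ with $\lambda^2=1$ is
a composition factor of $E[p]$, and let $E'$ be the twist of $E$ by $\lambda$. Then $E'[p]$ has a
trivial submodule or a trivial quotient of order $p$. So $E'$, or a curve $p$--isogenous to it, has
a $k$--rational point of order $p$, against the hypothesis. We conclude by Propositions
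\ref{prop:elem} and \ref{prop:DZ}.

(b) Let $E$ have a $k$--rational point of order $p$. Apply Proposition \ref{prop:counter} with
$A=E$, $N=p$ and $\pi$ the $x$--coordinate, so that $K/k$ is biquadratic. By \eqref{eq:res}, the
local-global divisibility by $p$ fails for $R_{K/k}\G$, which has dimension $16$. This group is an
extension of $R_{K/k}E^2$, which is isogenous to a product of quadratic twists of $E$, by
$R_{K/k}\Gm^2$, which is isogenous to a product of one-dimensional tori. Hence it is elementary.

Finally, let $d=[k:\Q]$ and $p>(1+3^{d/2})^2$. No elliptic curve over $k$ has a rational point of
order $p$, by the Merel--Oesterl\'e bound (see \cite{DKSS}). Moreover $p>3d+1$, so
$[k(\zeta_p):k]\geq(p-1)/d>3$. For $d=1$ this covers all $p\geq11$, while points of order $2$, $3$,
$5$ and $7$ do occur on elliptic curves over $\Q$ \cite{Maz}.
\end{proof}

\begin{remark}\label{rem:cassels}
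If $\Hl(k,A^\vee[q])=0$, then the Tate--Shafarevich group of $A$ lies in $q\,\Hh^1(k,A)$ (see
\cite{CS,Cr1}). If $A$ is isogenous over $k$ to a product of elliptic curves, then $A^\vee$ is
elementary. So, under the hypotheses of Theorem \ref{thm:1}(a), Cassels' question has an
affirmative answer for $A$ at $p$. Over $\Q$ this applies to every $p\geq11$, in every dimension.
\end{remark}

\begin{remark}
The point in Theorem \ref{thm:1}(b) can be taken divisible by $p$ at \emph{every} place. Let
$\Sigma$ consist of the archimedean places, the places above $p$ and the places of bad reduction of
$E$. Outside $\Sigma$ the classes $x_i$ are unramified, so the argument of Proposition
\ref{prop:counter} applies. Hilbert's theorem is compatible with weak approximation, so we may take
$\pi(Q_i)$ as close to $\infty$ as we like at the places of $\Sigma$. Then $Q_i$ is close to the
origin, hence divisible by $p$, at the places of $K$ above $\Sigma$, and $x_i$ vanishes there.
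\end{remark}

\section{Proof of Theorem \ref{thm:2}}\label{sec:2}

For part (b) we pass to a field over which the torsion of the torus splits off, so that the
Grunwald--Wang theorem becomes available. We must choose this field so that no element of $k$
acquires a new $p$--th root in it. We say that an extension $L/k$ is \emph{$p$--pure} if every
$y\in L$ with $y^p\in k$ belongs to $k$. A tower of $p$--pure extensions is $p$--pure.

\begin{lemma}\label{lem:torsor}
Let $V$ be a semisimple $\F_p[G_k]$--module of dimension at most $p-3$, with no summand isomorphic
to $\mu_p$. Let $M$ be a finite $G_k$--module all of whose composition factors are summands of $V$.
Then every $M$--torsor $X$ over $k$ has a point defined over a $p$--pure finite extension of $k$.
\end{lemma}

\begin{proof}
We use induction on $|M|$, the case $M=0$ being clear. Let $M'$ be a maximal submodule of $M$. Put
$W=M/M'$ and $Y=X/M'$, so that $Y$ is a torsor under the simple module $W$. Let $\Delta$ be the
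image of $G_k$ in $\GL(V)$ and let $U$ be the kernel. Then $U$ acts on $Y$ by translations. Since
$U$ is normal, these translations form a submodule of $W$, which is either $0$ or $W$.

In the first case, $Y$ comes from a class in $\Hh^1(\Delta,W)$. This class corresponds to an
extension $\widetilde W$ of the trivial module $\F_p$ by $W$. Write $V=W\oplus W'$. Then
$\widetilde W\oplus W'$ is a faithful $\Delta$--module of dimension at most $p-2$. As $V$ is
faithful and semisimple, $\Delta$ has no non-trivial normal $p$--subgroup. By Theorem \ref{thm:gur}
the extension splits, so $Y$ has a $k$--rational point. The fibre of $X$ over it is an
$M'$--torsor, and we conclude by induction.

In the second case, take any $y\in Y$ and put $k'=k(y)$. Since $U$ is transitive on $Y$, we have
$[k':k]=|W|$ and $G_{k'}$ maps onto $\Delta$. So the simple summands of $V$ remain simple over
$k'$. None of them becomes isomorphic to $\mu_p$, because a non-trivial character with values in
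$\F_p^\times$ stays non-trivial on a subgroup of $p$--power index. By induction, applied over $k'$
to the fibre of $X$ over $y$, it suffices to show that $k'/k$ is $p$--pure.

The image of $G_k$ in the permutation group of $Y$ is the semidirect product of the translation
group $W$ and of the stabilizer of $y$, which acts irreducibly on $W$. The stabilizer is therefore
a maximal subgroup, and $k'/k$ has no proper intermediate field. Suppose that $z\in k'\setminus k$
and $z^p\in k$. Then $k'=k(z)$, so the $G_k$--set $Y$ is isomorphic to the orbit of $z$, which is
contained in $\mu_pz$. This forces $|W|=p$ and $Y\simeq\mu_pz$. The image of $G_k$ has a unique
subgroup of order $p$, which is then both the group of translations by $W$ and the group of
translations by $\mu_p$. Comparing the actions of $G_k$ by conjugation gives $W\simeq\mu_p$, a
contradiction.
\end{proof}

\begin{proposition}\label{prop:relative}
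Let $p\geq2\dim A+3$ be a prime not dividing $[k_T:k]$, and let $q=p^n$. Suppose that $A[p]$ has no
trivial composition factor as a $G_{k_T}$--module. Then the map
$\Hl(k,\G[q])\to\Hl(k,A[q])$ is injective.
\end{proposition}

\begin{proof}
Restriction to $k_T$ is injective, so we may assume that $T=\Gm^r$. By \eqref{eq:tors}, a class in
the kernel is the image of some $(x_1,\dots,x_r)\in\Hh^1(k,\mu_q)^r=(k^\times/k^{\times q})^r$. We
show that each $x_i$ is trivial. Push \eqref{eq:tors} out along the $i$--th projection
$\mu_q^r\to\mu_q$, obtaining
\[
0\longrightarrow\mu_q\longrightarrow F\longrightarrow A[q]\longrightarrow0 .
\]
The image of $x_i$ in $\Hh^1(k,F)$ is also the image of the given class, so it lies in $\Hl(k,F)$.

Let $X$ be the set of group homomorphisms $F\to\mu_q$ that are the identity on $\mu_q$. It is
non-empty, because $A[q]$ is free over $\Z/q\Z$, and it is a torsor under $M=\Hom(A[q],\mu_q)$. The
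hypotheses of Lemma \ref{lem:torsor} hold for the semisimplification $V$ of $\Hom(A[p],\mu_p)$. So
there are a $p$--pure finite extension $L/k$ and a $G_L$--equivariant element $s\in X$. Restricting
to $L$ and applying $s$, we find that $x_i$ lies in $\Hl(L,\mu_q)$, which is zero. Thus $x_i$ is
represented by $y^q\in k^\times$ for some $y\in L$. By purity, the elements
$y^{q/p},y^{q/p^2},\dots,y$ lie successively in $k$. Hence $x_i$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
(a) Let $A_0$ be the given abelian variety and $k$ its field of definition; we may assume $N\geq2$.
By Zarhin's trick \cite{Zar}, $A=(A_0\times A_0^\vee)^4$ has a principal polarization $\lambda$
over $k$, and it still has a rational point of order $N$. The pull-back of the Poincar\'e bundle by
$(1,\lambda)$ is defined over $k$ and has class $2\lambda$. Its square is very ample, of degree
$\delta=4^{8g}(8g)!$. A general linear projection thus gives a finite $k$--morphism
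$A^\vee\simeq A\to\PP^{8g}$ of degree $\delta$. Apply Proposition \ref{prop:counter} and take the
Weil restriction from $K$ to $\Q$. By \eqref{eq:res}, the statement holds with
$c_0(g)=(16g+2)\delta^2$.

(b) The group $\Gal(k_T/k)$ embeds in $\GL_{\dim T}(\Z)$, which has no element of order $p$, since
$\dim T<p-1$. If $V_1/V_0$ were a trivial composition factor of $A[p]$ over $k_T$, then $A/V_0$
would have a $k_T$--rational point of order $p$. So Proposition \ref{prop:relative} applies. The
Kummer class of $P$ lies in $\Hl(k,\G[p^n])$ and its image in $\Hh^1(k,A[p^n])$ is zero. Hence it
is zero.
\end{proof}

\begin{remark}
For $A=0$, Proposition \ref{prop:relative} gives back the affirmative result of \cite{ACP} for tori
of dimension less than $p-1$.
\end{remark}

\begin{remark}
Theorem \ref{thm:2}(a) is not limited to prime orders. Suppose that for every $g$ there is an
integer $e(g)\geq1$ such that $e(g)P\in q\,\G(\Q)$ whenever $\G$ is a semiabelian variety over $\Q$
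of dimension at most $g$ and $P$ is locally divisible by an integer $q$. Then the order of every
rational torsion point on a $g$--dimensional abelian variety over a field of degree $d$ divides
$e(c_0(g)d)$. So a uniform Grunwald--Wang theorem of this shape would imply the full torsion
conjecture.
\end{remark}

\section{Proof of Theorem \ref{thm:3}}\label{sec:3}

By Proposition \ref{prop:DZ}, it is enough to reach the conclusion under the weaker assumption
$\Hl(k,\G[p^n])\neq0$. We show that, if the determinants of all composition factors have large
order, then the Galois group contains an element to which Lemma \ref{lem:vanish} applies.

\begin{proof}[Proof of Theorem \ref{thm:3}]
Put $h=2g+1$ and $m=h!$. Let $V$ be the semisimplification of $A[p]\oplus\mu_p$ as a
$G_{k_T}$--module, so that $\dim V\leq h$, and let $\Delta\subseteq\GL(V)$ be the image of
$G_{k_T}$. Take $\Delta_3\subseteq\Delta_2\subseteq\Delta_1$ as in Theorem \ref{thm:LP}. Since $V$
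is semisimple, $\Delta_3$ is trivial. So $\Delta_2$ is abelian of order prime to $p$, and
$V\otimes\overline{\F}_p$ is a sum of at most $h$ characters of $\Delta_2$. The group $\Delta$
permutes these characters, and an element that fixes all of them centralizes $\Delta_2$.

Let $\Delta'$ be the group of the elements of $\Delta_1$ that fix all these characters. It is
normal in $\Delta$, of index at most $J(h)m$, and it contains $\Delta_2$ in its centre. The
quotient $\Delta'/\Delta_2$ is normal in a product of non-abelian simple groups, hence perfect.
Consequently every character of $\Delta'$ has the same image on $\Delta_2$. Let $k'/k_T$ be the
extension corresponding to $\Delta'$. By Minkowski's bound for $[k_T:k]$, we have
$[k':k]\leq c_1(g)$ for some constant $c_1(g)$. We take $c(g)=c_1(g)hm$. As $p>c(g)$, we have
$\Hl(k',\G[p^n])\neq0$.

By Clifford's theorem, $V=W_1\oplus\dots\oplus W_s$ with $s\leq h$ and each $W_j$ a simple
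$\Delta'$--module. Let $\chi_j:\Delta'\to\F_p^\times$ be the determinant of $W_j$. Suppose that
every $\chi_j$ has order greater than $hm$. Then the kernel of each $\chi_j^m$ on $\Delta_2$ has
index greater than $h$, so some $\tau\in\Delta_2$ lies in none of these kernels. Put
\[
\sigma=\tau^{(p^m-1)/(p-1)} .
\]
The element $\tau$ is semisimple, with eigenvalues in $\F_{p^m}$, so $\sigma^{p-1}=1$. Since
$(p^m-1)/(p-1)\equiv m$ modulo $p-1$, we have $\chi_j(\sigma)=\chi_j(\tau)^m\neq1$. As $\sigma$ is
central in $\Delta'$, its fixed space in $W_j$ is a submodule. It is proper, hence zero.

Let $\Gamma=\Gal(k'(\G[p^n],\zeta_p)/k')$. The torus $T$ splits over $k'$, so every composition
factor of $\G[p^n]$ is one of the $W_j$, and the kernel of $\Gamma\to\Delta'$ is a $p$--group. We
can therefore lift $\sigma$ to an element of $\Gamma$ of the same order. This lift fixes no
non-zero element of $\G[p^n]$. It normalizes every $p$--Sylow subgroup of $\Gamma$, because such a
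subgroup contains the kernel and $\sigma$ is central. By Lemma \ref{lem:vanish},
$\Hl(k',\G[p^n])=0$, a contradiction.

Hence some $\chi_j$ has order at most $hm$. Let $k''/k'$ be the extension that it cuts out, so that
$[k'':k]\leq c(g)$. It remains to find a composition factor over $k''$ with trivial determinant.
The kernel $\Delta''$ of $\chi_j$ is normal in $\Delta'$, and $\Delta'=\Delta''\Delta_2$. Since
$\Delta_2$ is central, Clifford's theorem gives $W_j\simeq W^t$ as a $\Delta''$--module, with $W$
simple and $t\leq h$. Then $(\det W)^t=1$. If $\det W\neq1$, then $t>1$, and we repeat the step
with $\det W$ in place of $\chi_j$; this is possible because $\Delta''$ is again perfect modulo the
central subgroup $\Delta''\cap\Delta_2$. Each repetition divides the dimension by $t$ and
multiplies the degree by at most $t$. So the process stops after a further extension of degree at
most $h$, and the theorem holds on replacing $c(g)$ by $h\,c(g)$.
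\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) Suppose that (LG) holds for semiabelian varieties over $\Q$. If an abelian variety of dimension
$g$ over a field of degree $d$ has a rational point of prime order $p$, then Theorem \ref{thm:2}(a)
gives $p\leq C(c_0(g)d,1)$. This is (Tor). Conversely, assume (Tor), and (LG) for abelian
varieties. Since $[k_T:k]$ is bounded in terms of $g$, the hypothesis of Theorem \ref{thm:2}(b) on
torsion holds for $p$ large in terms of $g$ and $d$. If $P$ is locally divisible by $p^n$, so is
its image in $A(k)$, which then lies in $p^nA(k)$ for large $p$. Hence $P\in p^n\G(k)$.

(b) Assume (Iso), and suppose that the principle fails for a power of a prime $p$ that is large in
terms of $g$ and $d$. By Theorem \ref{thm:3}, over a field $k'$ of degree at most $d'=c(g)d$ the
module $A[p]\oplus\mu_p$ has a composition factor $W$ with trivial determinant. For $p>d'+1$ we
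have $\zeta_p\notin k'$, so $W$ is a factor of $A[p]$. Replacing $A$ by a $k'$--isogenous variety,
we may assume that $W\subseteq A[p]$. For $p>\kappa(g,d')$ there is a $k'$--isogeny $A/W\to A$ of
degree prime to $p$. Composing it with $A\to A/W$, we get an endomorphism $f$ of $A$ whose kernel
has $p$--primary part $W$.

By Fitting's lemma, the $p$--adic Tate module of $A$ is a direct sum $\Lambda\oplus\Lambda'$ of
Galois submodules stable under $f$, with $f$ topologically nilpotent on $\Lambda$ and invertible on
$\Lambda'$. Then $\Lambda/f\Lambda\simeq W$, and $f^j\Lambda\subseteq p\Lambda$ for large $j$. So
$\Lambda\neq0$ and all composition factors of $\Lambda/p\Lambda$ are isomorphic to $W$. In
particular, the character $\chi=\det\Lambda$ is trivial modulo $p$.

The variety $A$ is semistable over $k''=k'(A[15])$, whose degree $d''$ is bounded in terms of $g$
and $d$. At a place of $k''$ not above $p$, inertia acts unipotently, so $\chi$ is unramified. At a
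place above $p$, the character $\chi$ is semistable with values in $\Z_p^\times$. On inertia it is
therefore the $i$--th power of the $p$--adic cyclotomic character, for some $0\leq i\leq2g$. Modulo
$p$, the cyclotomic character has order at least $(p-1)/d''$ on inertia. Hence $i=0$ as soon as
$p>2gd''+1$. Thus $\chi$ is unramified at all finite places of $k''$, and it has finite order by
class field theory. But its value at the Frobenius element of a place $v\nmid p$ of good reduction
is an algebraic number of absolute value $(Nv)^{{\rm rank}(\Lambda)/2}>1$. This contradiction
proves (LG).
\end{proof}

\begin{remark}
Theorem \ref{thm:3} gives (LG) unconditionally for all $\G$ whose abelian quotient is isogenous
over $\bar k$ to a product of elliptic curves, with no restriction on the torus. Indeed, the
decomposition is defined over an extension of degree bounded in terms of $g$, to which a non-zero
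class of $\Hl(k,\G[p^n])$ restricts non-trivially for large $p$. Over a further bounded extension
we then find a composition factor with trivial determinant. It is either $\mu_p$, or a module
$E[p]$, or a trivial factor of some $E[p]$. In the first two cases the field contains $\zeta_p$,
and in the third Merel's theorem applies. Either way, $p$ is bounded in terms of $g$ and $d$.
\end{remark}

\end{document}
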